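\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Char}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sep}{\mathrm{sep}}
\renewcommand{\subset}{\subseteq}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\setenumerate{label=\textup{(\alph*)}}

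\title{Inertia groups of valuations, divisors and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A valuation on a Galois covering of a variety or of an arithmetic scheme determines a decomposition group, an inertia group and a wild inertia group. We prove that the same three groups are attached to Abhyankar valuations arbitrarily close to the given one. For a nontrivial valuation, these can be chosen divisorial exactly when the tame inertia quotient is cyclic. We deduce a description of all local monodromies of a covering along curves, and we show that the covering condition of the tame site of H\"ubner and Schmidt can be tested on divisors and, over an algebraically closed field, on curves. Resolution of singularities is not assumed.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Lambda$ be an excellent ring of dimension $\leq 2$, for instance a field or $\Z$, and let $X$ be an integral, separated $\Lambda$-scheme of finite type with function field $K$. Let $L/K$ be a finite Galois extension with group $G$. A valuation $w$ on $L$, of arbitrary rank, gives rise to subgroups
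\[P_w\subset I_w\subset D_w\subset G,\]
its wild inertia, inertia and decomposition group. Such valuations enter the definition of the tame site \cite{HS} and Gabber's description of wild ramification at infinity \cite[\S 6]{Vidal}. The groups that one can compute, on the other hand, come from divisors and from curves. This raises the question whether general valuations produce any further groups.

Approximation does not answer it. A valuation on a function field can be approximated by Abhyankar valuations \cite{Kuhlmann}, but the three groups may shrink in the process. The difficulty lies with $P_w$: in an extension with defect, it need not leave a trace on either the value group or the residue field.

Earlier work treats two aspects of the question. The first is whether $P_w$ is trivial. Kerz and Schmidt \cite[Thm.~4.4]{KS} compare tameness along curves, divisors and valuations, the last under a hypothesis on resolution of singularities, and H\"ubner and Temkin \cite{HT} study the locus of wildly ramified valuations without that hypothesis. The second concerns single elements: density theorems for divisorial inertia elements are due to Pop \cite{Pop}. We claim no novelty for either aspect. Statements about single elements do not decide whether a noncyclic $p$-group lies in the inertia group of \emph{one} divisor, and we know of no earlier answer to this. Our main result treats the full groups.

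\begin{Theorem}\label{thm:main}
Let $w$ be a nontrivial valuation on $L$ with center $x$ on $X$. Let $\Sigma\subset\cO_w$ be a finite set, let $r\geq 1$ and let $h_1,\ldots,h_r\in I_w$. There exists an Abhyankar valuation $w'$ on $L$ (Definition~\ref{defn:abhyankar}) with center $x$, whose value group is $\Z^s$ with the lexicographic order for some $1\leq s\leq r$, such that
\begin{enumerate}
\item $\Sigma\subset\cO_{w'}$ and $\Sigma\cap\fm_{w'}=\Sigma\cap\fm_w$,
\item $D_{w'}=D_w$ and $P_{w'}=P_w$,
\item $\langle h_1,\ldots,h_r\rangle\subset I_{w'}\subset I_w$.
\end{enumerate}
In particular, if $I_w/P_w$ is generated by $r$ elements, then $w'$ can be chosen to have the same three groups as $w$.
\end{Theorem}

For $r=1$ the valuation $w'$ is divisorial. So the pair $(D_w,P_w)$ always comes from a divisor, and the triple $(D_w,I_w,P_w)$ does if and only if $I_w/P_w$ is cyclic. The bound on $s$ is optimal (Remark~\ref{rem:sharp}).

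We replace resolution of singularities by de Jong's Galois alterations \cite{dJ}, which serve the same purpose in \cite{Pop}. On the alteration we use a version of the blow-up argument of Koll\'ar and Szab\'o \cite{KSz} that keeps track of the decomposition group. The restriction on $\Lambda$ comes from de Jong's theorem; we do not treat general quasi-excellent schemes.

A first consequence can be stated without valuations.

\begin{Corollary}\label{cor:model}
There is a $G$-model $Y$ of $L$ (Definition~\ref{defn:model}) with the following property. Let $y\in Y$ be a point with nontrivial inertia group $I_y$, and let $p$ be the characteristic exponent of $k(y)$. Then every subgroup of $I_y$ generated by a $p$-group and one further element is contained in the inertia group of a codimension $1$ point of $Y$.
\end{Corollary}

\begin{Example}
The normalization of $X$ in $L$ need not have this property, even if $X$ is smooth. Let $X=\Spec k[u,v]$ with $k$ algebraically closed of characteristic $p>0$, and let $L$ be given by
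\[\alpha^p-\alpha=v^2/u,\qquad \beta^p-\beta=u^2/v.\]
Then $G=(\Z/p)^2$ is generated by the inertia groups of the two axes, so it is the inertia group of a point above the origin. The product of the two right hand sides is $uv$. Hence, for each valuation $w$ with center on $X$, one of them lies in $\cO_w$, and $I_w\neq G$.
\end{Example}

Now let $k$ be an algebraically closed field. Write $F$ for the henselization of $k(t)$ at $t=0$, and $G_F=\Gal(F^{\sep}/F)$. If $Y\to X$ is a connected Galois \'etale covering of $k$-varieties with group $G$, we call a continuous homomorphism $\rho:G_F\to G$ a \emph{local monodromy} of $Y/X$ if there is a $\rho$-equivariant $k$-morphism $\Spec F^{\sep}\to Y$. These are the homomorphisms obtained by pulling the covering back to a smooth curve and localizing at a point of its compactification.

\begin{Theorem}\label{thm:curves}
Assume that $X$ is smooth of positive dimension over $k$. For a continuous homomorphism $\rho:G_F\to G$ the following are equivalent:
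\begin{enumerate}
\item $\rho$ is a local monodromy of $Y/X$,
\item $\rho(G_F)\subset I_w$ for a valuation $w$ on $k(Y)$ which is trivial on $k$,
\item $\rho(G_F)\subset I_w$ for a valuation $w$ on $k(Y)$ which is divisorial over a compactification of $X$.
\end{enumerate}
\end{Theorem}

Finally, let $U\to X$ be an \'etale morphism of separated $\Lambda$-schemes of finite type, not necessarily integral. It is a \emph{covering for the tame topology} \cite{HS} if, for every $x\in X$, every valuation $v$ on $k(x)$ whose ring contains the image of $\Lambda$ has a \emph{tame lift}. By this we mean a point $u\in U$ above $x$ together with a tamely ramified extension of $v$ to $k(u)$.

\begin{Corollary}\label{cor:site}
Let $U\to X$ be as above.
\begin{enumerate}
\item It is a covering for the tame topology if and only if it is surjective and, for every $x\in X$, every valuation which is divisorial over an integral proper $\Lambda$-scheme with function field $k(x)$ has a tame lift.
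\item If $\Lambda=k$ is an algebraically closed field, then it is a covering for the tame topology if and only if every $k$-morphism $\Spec F\to X$ lifts to $U$ over the maximal tamely ramified extension of $F$.
\end{enumerate}
\end{Corollary}

Here the full groups are needed. A tame lift is a fixed point of $P_w$ on a finite set, and a noncyclic group can act without a fixed point although each of its elements has one.

Sections~\ref{sec:valuations} and~\ref{sec:groups} contain preliminaries on valuations and their ramification groups. Section~\ref{sec:regular} deals with groups acting on a regular local ring. In Section~\ref{sec:proof} we reduce Theorem~\ref{thm:main} to that case and deduce Corollary~\ref{cor:model}. Theorem~\ref{thm:curves} and Corollary~\ref{cor:site} are proved in Section~\ref{sec:curves}.

\section{Valuations and models}\label{sec:valuations}
Up to the end of Section~\ref{sec:proof}, we keep $\Lambda$, $X$, $K$, $L$ and $G$ as in the first paragraph of the introduction. For a valuation $w$ we denote by $\cO_w$, $\fm_w$, $k(w)$ and $\Gamma_w$ its ring, maximal ideal, residue field and value group.

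Let $M/K$ be a finite extension. A valuation $w$ on $M$ has \emph{center} $x\in X$ if $\cO_w$ dominates $\cO_{X,x}$. In this case
\begin{equation}\label{eq:abhyankar}
\dim_{\Q}(\Gamma_w\otimes\Q)+\trdeg_{k(x)}k(w)\leq\dim\cO_{X,x}
\end{equation}
by \cite[App.~2]{ZS}. Neither term on the left changes if $w$ is restricted to an intermediate field of $M/K$.

\begin{Definition}\label{defn:abhyankar}
The valuation $w$ is \emph{Abhyankar} (over $X$) if \eqref{eq:abhyankar} is an equality. It is \emph{divisorial} if in addition $\Gamma_w\cong\Z$.
\end{Definition}

The scheme $X$ is excellent, hence universally catenary. Thus, if $A$ is a local domain with fraction field $M$ and residue field $\kappa$, which dominates $\cO_{X,x}$ and is essentially of finite type over it, then
\begin{equation}\label{eq:dimension}
\dim A+\trdeg_{k(x)}\kappa=\dim\cO_{X,x},
\end{equation}
see \cite[Thm.~15.6]{Matsumura}.

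\begin{Definition}\label{defn:model}
A \emph{$G$-model} of $L$ is a normal integral scheme $Y$ with function field $L$, together with a proper morphism $Y\to X$ inducing $K\subset L$, such that the action of $G$ on $L$ extends to $Y$. For $y\in Y$ we write $D_y\subset G$ for the stabilizer of $y$, and $I_y\subset D_y$ for the subgroup acting trivially on $k(y)$.
\end{Definition}

A valuation on $L$ with center on $X$ has a unique center on each $G$-model.

The normalization $Y_0$ of $X$ in $L$ is a $G$-model. For a finite set $\Sigma\subset L$, the functions $\sigma(f)$, with $\sigma\in G$ and $f\in\Sigma$, define a rational map from $Y_0$ to $(\PP^1_\Lambda)^{G\times\Sigma}$. Let $Y(\Sigma)$ be the normalization of the closure of its graph. This is a $G$-model, and $Y(\Sigma')$ dominates $Y(\Sigma)$ if $\Sigma\subset\Sigma'$. Each $f\in\Sigma$ is a morphism $Y(\Sigma)\to\PP^1_\Lambda$. Consequently, if $w$ has center $y$ on $Y(\Sigma)$, then
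\begin{equation}\label{eq:contains}
\Sigma\cap\cO_w\subset\cO_{Y(\Sigma),y}.
\end{equation}

\begin{Remark}\label{rem:divisor}
Let $w$ be divisorial with center $x$, and assume that $\Sigma$ contains lifts of a transcendence basis of $k(w)/k(x)$. By \eqref{eq:dimension} and \eqref{eq:contains}, the center of $w$ on $Y(\Sigma)$ has codimension $1$. Conversely, \eqref{eq:dimension} shows that a codimension $1$ point of a $G$-model defines a divisorial valuation.
\end{Remark}

\section{Ramification groups}\label{sec:groups}
Alterations force us to allow inseparable extensions. Let $M/K$ be finite and normal, so that $\Aut(M/K)=\Gal(M/K')$ for a purely inseparable extension $K'/K$.

\begin{Definition}
Let $w$ be a valuation on $M$ and let $p$ be the characteristic exponent of $k(w)$.
\begin{enumerate}
\item $D_w\subset\Aut(M/K)$ is the stabilizer of $\cO_w$. Being finite, it acts trivially on the ordered group $\Gamma_w$.
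\item $I_w\subset D_w$ is the subgroup acting trivially on $k(w)$.
\item For $\tau\in I_w$ and $f\in M^\times$, the residue class $\theta_\tau(f)$ of $\tau(f)/f$ only depends on $w(f)$. We let $P_w$ be the kernel of the resulting homomorphism
\[\theta:I_w\longrightarrow\Hom(\Gamma_w,k(w)^\times).\]
\end{enumerate}
\end{Definition}

The group $P_w$ is the unique Sylow $p$-subgroup of $I_w$ (\cite[VI, \S 12]{ZS}). For $p=1$ this means that $P_w$ is trivial. The quotient $I_w/P_w$ is abelian of order prime to $p$.

\begin{Remark}\label{rem:sharp}
If $\Gamma_w\cong\Z^s$, then $\theta$ shows that $I_w/P_w$ is generated by $s$ elements. So the rank in the last assertion of Theorem~\ref{thm:main} cannot be smaller than the minimal number of generators of $I_w/P_w$.
\end{Remark}

We record three elementary facts.

\begin{Lemma}\label{lem:cyclotomic}
Let $e$ be the exponent of $I_w/P_w$ and assume that $k(w)$ contains a primitive $e$-th root of unity $\zeta$. Define $c:D_w\to(\Z/e)^\times$ by $\sigma(\zeta)=\zeta^{c(\sigma)}$. Then $\sigma\tau\sigma^{-1}\equiv\tau^{c(\sigma)}$ modulo $P_w$ for all $\sigma\in D_w$ and $\tau\in I_w$.
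\end{Lemma}
\begin{proof}
For $f\in M^\times$ we have $w(\sigma^{-1}f)=w(f)$, and $\theta_\tau(f)$ is a power of $\zeta$. Hence
\[\theta_{\sigma\tau\sigma^{-1}}(f)=\sigma\big(\theta_\tau(\sigma^{-1}f)\big)=\sigma\big(\theta_\tau(f)\big)=\theta_\tau(f)^{c(\sigma)}.\qedhere\]
\end{proof}

\begin{Lemma}\label{lem:restriction}
Let $M\subset N$ be finite normal extensions of $K$, let $\tilde w$ be a valuation on $N$, and put $w=\tilde w|_M$. Restriction maps $D_{\tilde w}$, $I_{\tilde w}$ and $P_{\tilde w}$ onto $D_w$, $I_w$ and $P_w$, respectively.
\end{Lemma}
\begin{proof}
Let $K''$ be the fixed field of $\Aut(N/K)$. Then $MK''/K''$ is Galois with group $\Aut(M/K)$. The extension $MK''/M$ is purely inseparable, so $w$ extends uniquely to $MK''$, with purely inseparable residue extension. Thus $D_w$ and $I_w$ do not change if we replace $M/K$ by $MK''/K''$, and we may assume that $N/K$ is Galois. For $D$ and $I$ the statement is then \cite[V, \S 2, no.~3]{Bourbaki}. It follows for $P$ by taking Sylow subgroups.
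\end{proof}

If a valuation $w$ on $L$ has center $y$ on a $G$-model, then $D_w\subset D_y$ and $I_w\subset I_y$. On a large enough model these inclusions are equalities.

\begin{Lemma}\label{lem:fine}
Let $w$ be a valuation on $L$ with center on $X$. There is a finite set $\Sigma_w\subset\cO_w$ such that, for every finite set $\Sigma\subset L$ containing $\Sigma_w$, the center $y$ of $w$ on $Y(\Sigma)$ satisfies $D_y=D_w$ and $I_y=I_w$.
\end{Lemma}
\begin{proof}
If $\sigma\in G\setminus D_w$, then $\sigma(\cO_w)\not\subset\cO_w$, because $\sigma$ has finite order. Choose $f_\sigma\in\cO_w$ with $\sigma(f_\sigma)\notin\cO_w$. If $\sigma\in D_w\setminus I_w$, choose $f_\sigma\in\cO_w$ with $\sigma(f_\sigma)-f_\sigma\notin\fm_w$. Let $\Sigma_w$ consist of these elements. By \eqref{eq:contains} they lie in the local ring of $y$, which is dominated by $\cO_w$. So $\sigma\notin D_y$ in the first case, and $\sigma\notin I_y$ in the second.
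\end{proof}

\section{Regular local rings}\label{sec:regular}
In this section we construct the required valuation for a group that acts on a regular local ring. The following definition isolates the properties of a decomposition group that we use.

\begin{Definition}\label{defn:admissible}
Let $A$ be a regular local ring of dimension $\geq 1$, with maximal ideal $\fm$ and residue field $\kappa$ of characteristic exponent $p$. Let $D$ be a finite group with normal subgroups $P\subset I$. An action of $D$ on $A$ is \emph{admissible} if
\begin{enumerate}
\item $I$ acts trivially on $\kappa$,
\item $P$ is a $p$-group and $I/P$ is abelian of exponent $e$ prime to $p$,
\item $\kappa$ contains a primitive $e$-th root of unity $\zeta$, and the character $c:D\to(\Z/e)^\times$ given by $\sigma(\zeta)=\zeta^{c(\sigma)}$ satisfies $\sigma\tau\sigma^{-1}\equiv\tau^{c(\sigma)}$ modulo $P$ for all $\sigma\in D$ and $\tau\in I$.
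\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:regular}
Assume that $D$ acts admissibly on $A$, and let $h_1,\ldots,h_r\in I$ with $r\geq 1$. There exists a $D$-invariant valuation $\nu$ on $\Frac A$ dominating $A$, such that
\begin{enumerate}
\item $\Gamma_\nu$ is a nonzero subgroup of $\Z^r$ with the lexicographic order,
\item $\dim_\Q(\Gamma_\nu\otimes\Q)+\trdeg_\kappa k(\nu)=\dim A$,
\item $P$ and $h_1,\ldots,h_r$ act trivially on $k(\nu)$.
\end{enumerate}
\end{Proposition}

The action of $P$ cannot be linearized in general. It is enough, however, to make it preserve the coordinate hyperplanes. We achieve this by blowing up fixed points, as in \cite{KSz}.

\begin{Lemma}\label{lem:parameters}
Assume that $D$ acts admissibly on $A$. There is a $D$-stable regular local ring $A'\subset\Frac A$, dominating $A$ and essentially of finite type over it, such that the action on $A'$ is admissible and $A'$ has a regular system of parameters $t_1,\ldots,t_d$ for which every ideal $(t_i)$ is $D$-stable.
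\end{Lemma}
\begin{proof}
Suppose that $t_1,\ldots,t_j$ is part of a regular system of parameters of $A$ and that each $(t_i)$ is $D$-stable. At the start $j=0$. We use induction on $\dim A-j$, and may assume that this number is positive.

Consider the nonzero $\kappa$-vector space
\[T=\Hom_\kappa\big(\fm/(\fm^2+(t_1,\ldots,t_j)),\kappa\big).\]
The group $D$ acts on it semilinearly, and $I$ acts linearly. As $P$ is a $p$-group, $T^P\neq 0$. Since $\zeta\in\kappa$, the action of $I/P$ on $T^P$ is diagonalizable. So there is a character $\chi:I/P\to\langle\zeta\rangle$ for which
\[W=\{\xi\in T\mid \tau\xi=\chi(\tau)\xi\text{ for all }\tau\in I\}\]
is nonzero. This subspace is $D$-stable. Indeed, for $\sigma\in D$, $\tau\in I$ and $\xi\in W$, Definition~\ref{defn:admissible}(c) gives
\[\tau\sigma\xi=\sigma\big(\chi(\sigma^{-1}\tau\sigma)\,\xi\big)=\sigma\big(\chi(\tau)^{c(\sigma)^{-1}}\big)\,\sigma\xi=\chi(\tau)\,\sigma\xi.\]

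Blow up the closed point of $\Spec A$. The exceptional divisor is the space of lines in $\Hom_\kappa(\fm/\fm^2,\kappa)$, and it contains the $D$-stable linear subspace $\PP(W)$. Let $A_1$ be the local ring of the blow-up at the generic point of $\PP(W)$. It is regular and $D$-stable. The group $I$ acts on $W$ by scalars, hence trivially on the residue field of $A_1$. Thus the action on $A_1$ is admissible.

Complete the $t_i$ to a regular system of parameters
\[t_1,\ldots,t_j,\ u_1,\ldots,u_l,\ v_1,\ldots,v_q\]
of $A$, such that $W$ is the annihilator of the $t_i$ and the $u_i$. Then $q=\dim W\geq 1$, and
\[v_1,\ t_1/v_1,\ldots,t_j/v_1,\ u_1/v_1,\ldots,u_l/v_1\]
is a regular system of parameters of $A_1$. The ideal $v_1A_1=\fm A_1$ is $D$-stable, and therefore so are the ideals $(t_i/v_1)A_1$. We have replaced $\dim A-j=l+q$ by $\dim A_1-(j+1)=l$, and the induction hypothesis applies to $A_1$.
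\end{proof}

Next we recall the construction of monomial valuations, in a form that does not need a coefficient field.

\begin{Lemma}\label{lem:monomial}
Let $A$ be a regular local ring with residue field $\kappa$ and regular system of parameters $t_1,\ldots,t_d$, where $d\geq1$. Let $a_1,\ldots,a_d\in\Z_{>0}^r$ generate a subgroup of $\Z^r$ of rank $s$. There is a valuation $\nu$ on $\Frac A$, dominating $A$, with the following properties.
\begin{enumerate}
\item Its value group is this subgroup, ordered lexicographically, and $\nu(t_i)=a_i$.
\item The field $k(\nu)$ is generated over $\kappa$ by the classes of the monomials $t^b$ with $b\in\Z^d$ and $\sum b_ia_i=0$. It has transcendence degree $d-s$.
\item Every automorphism of $A$ which preserves each ideal $(t_i)$ preserves $\nu$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $n_i$ be the first coordinate of $a_i$, and let $J_n\subset A$ be the ideal generated by the monomials $t^b$ with $b\in\Z_{\geq0}^d$ and $\sum b_in_i\geq n$. There is a natural surjection
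\[\kappa[T_1,\ldots,T_d]\longrightarrow\bigoplus_{n\geq0}J_n/J_{n+1}.\]
It is also injective. To see this, note that $B=A[S_1,\ldots,S_d]/(S_i^{n_i}-t_i)_i$ is a regular local ring with parameters $S_i$, and that $J_n\subset\fm_B^n$. The composite map to the associated graded ring $\kappa[S_1,\ldots,S_d]$ of $B$ sends $T_i$ to $S_i^{n_i}$.

As $\bigcap J_n=0$, every nonzero $f\in A$ has a nonzero initial form in $\kappa[T_1,\ldots,T_d]$, and initial forms are multiplicative. Grade this polynomial ring by $\deg T_i=a_i$. Let $\nu(f)$ be the lexicographically least degree of a monomial in the initial form of $f$. This defines a valuation satisfying (a). Its residue field consists of the quotients of homogeneous polynomials of equal degree, which gives (b). An automorphism as in (c) preserves the $J_n$. It acts semilinearly on the polynomial ring and multiplies each $T_i$ by a nonzero constant, so it preserves $\nu$.
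\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Let $A'$ and $t_1,\ldots,t_d$ be as in Lemma~\ref{lem:parameters}, and let $\kappa'$ be the residue field of $A'$. By the dimension formula, $d+\trdeg_\kappa\kappa'=\dim A$. For $\tau\in I$, the quotient $\tau(t_i)/t_i$ is a unit of $A'$; let $\chi_i(\tau)\in\kappa'$ be its class. Since $I$ acts trivially on $\kappa'$, the map $\chi_i$ is a character. It is trivial on the $p$-group $P$, so its values are powers of $\zeta$. Choose positive integers $a_{ij}$ with
\[\chi_i(h_j)=\zeta^{a_{ij}}\qquad(1\leq i\leq d,\ 1\leq j\leq r),\]
and apply Lemma~\ref{lem:monomial} to $A'$ and the vectors $a_i=(a_{i1},\ldots,a_{ir})$. The resulting valuation $\nu$ is $D$-invariant and satisfies (a) and (b).

If $\sum b_ia_i=0$, then $\tau\in I$ multiplies the class of $t^b$ in $k(\nu)$ by $\prod_i\chi_i(\tau)^{b_i}$. This factor is $1$ for $\tau\in P$. For $\tau=h_j$ it equals $\zeta^{\sum_ib_ia_{ij}}=1$. These classes generate $k(\nu)$ over $\kappa'$, so (c) holds.
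\end{proof}

\section{Using de Jong's alterations}\label{sec:proof}
The passage to regular local rings rests on the following result.

\begin{Theorem}[{de Jong, \cite[(5.12.1), Thm.~5.13, Cor.~5.15]{dJ}}]\label{thm:dJ}
Let $Y$ be a $G$-model of $L$. There exist a finite normal extension $M/K$ containing $L$, a regular integral scheme $Z$ with function field $M$ on which $\Aut(M/K)$ acts, and an equivariant proper morphism $Z\to Y$ inducing $L\subset M$.
\end{Theorem}

In \cite{dJ} the condition on $M$ is that the invariants of the finite group acting on $Z$ form a purely inseparable extension of $K$. This is equivalent to the formulation above.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enlarge $\Sigma$ so that it contains a nonzero element of $\fm_w$ and the set $\Sigma_w$ of Lemma~\ref{lem:fine}. Put $Y=Y(\Sigma)$ and let $y$ be the center of $w$ on $Y$. By \eqref{eq:contains} and Lemma~\ref{lem:fine}, every valuation $w'$ on $L$ with center $y$ has center $x$ on $X$, satisfies (a), and has
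\begin{equation}\label{eq:upper}
D_{w'}\subset D_w,\qquad I_{w'}\subset I_w.
\end{equation}

Choose $Z\to Y$ and $M$ as in Theorem~\ref{thm:dJ}, and extend $w$ to a valuation $w_1$ on $M$. Let $A_1$ be the local ring of its center on $Z$. This ring is regular and $D_{w_1}$-stable. It has positive dimension, because its maximal ideal contains a nonzero element of $\Sigma$.

We now adjoin roots of unity. Let $e$ be the exponent of $I_{w_1}/P_{w_1}$; it is a unit of $A_1$. Let $\zeta$ be a primitive $e$-th root of unity in an algebraic closure of $M$. Put $N=M(\zeta)$, which is normal over $K$, and extend $w_1$ to a valuation $\tilde w$ on $N$. The $e$-th roots of unity have distinct classes in $k(\tilde w)$, so $I_{\tilde w}$ fixes $\zeta$. Together with Lemma~\ref{lem:restriction} this shows that $I_{\tilde w}\to I_{w_1}$ is an isomorphism. In particular, $I_{\tilde w}/P_{\tilde w}$ has exponent $e$.

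The finite \'etale $A_1$-algebra $A_1[T]/(T^e-1)$ is a product of regular domains, and $A_1[\zeta]\subset N$ is one of the factors. Let $A$ be its localization at the center of $\tilde w$. Then $A$ is a regular local ring with fraction field $N$, stable under $D_{\tilde w}$. Its residue field is a subfield of $k(\tilde w)$ containing the class of $\zeta$. By Lemma~\ref{lem:cyclotomic}, the action of $D_{\tilde w}$ on $A$, with the subgroups $P_{\tilde w}\subset I_{\tilde w}$, is admissible.

Lift the $h_j$ to elements $\tilde h_j\in I_{\tilde w}$ by Lemma~\ref{lem:restriction}. Let $\nu$ be the valuation on $N$ that Proposition~\ref{prop:regular} attaches to them, and put $w'=\nu|_L$. Since $\nu$ dominates $A$, and $A$ dominates $\cO_{Y,y}$, the center of $w'$ is $y$. Proposition~\ref{prop:regular}(b) and \eqref{eq:dimension} show that $\nu$, and hence $w'$, is Abhyankar. The value group of $w'$ is a nonzero subgroup of $\Z^r$ with the lexicographic order. It is therefore isomorphic to $\Z^s$ with the lexicographic order, for some $1\leq s\leq r$.

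By construction $D_{\tilde w}\subset D_\nu$, and $I_\nu$ contains $P_{\tilde w}$ and the $\tilde h_j$. Restricting to $L$ and using Lemma~\ref{lem:restriction}, we obtain
\[D_w\subset D_{w'},\qquad \langle P_w,h_1,\ldots,h_r\rangle\subset I_{w'}.\]
With \eqref{eq:upper} this gives (c) and $D_{w'}=D_w$. Finally, $w$ and $w'$ have the same residue characteristic, and $P_w\subset I_{w'}\subset I_w$. So $P_w$ is the Sylow $p$-subgroup of $I_{w'}$, that is, $P_{w'}=P_w$.
\end{proof}

The compactness argument in the next proof is of the kind used for Gabber's valuative criterion in \cite[\S 6]{Vidal}.

\begin{proof}[Proof of Corollary~\ref{cor:model}]
Let $w$ be a valuation on $L$ with center on $X$. Let $V_w\subset Y(\Sigma_w)$ be the set of points $y$ such that $I_y\subset I_w$ and such that every prime divisor of $|G|$ other than $\Char k(w)$ is invertible in $k(y)$. For $\sigma\in G$, the points with $\sigma\in I_y$ form the support of the fixed scheme of $\sigma$, which is closed. So $V_w$ is open. It contains the center of $w$ by Lemma~\ref{lem:fine}.

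The space of valuations on $L$ with center on $X$ is quasi-compact, and its maps to the $G$-models are continuous and surjective (\cite[VI, \S 17]{ZS}). Hence there are $w_1,\ldots,w_m$ such that each of these valuations has its center in some $V_{w_i}$. For every nontrivial $w_i$ and every $h\in I_{w_i}$, Theorem~\ref{thm:main} provides a divisorial valuation $w_{i,h}$ whose inertia group contains $P_{w_i}$ and $h$. By Remark~\ref{rem:divisor} there is a finite set $\Sigma$, containing all $\Sigma_{w_i}$, such that every $w_{i,h}$ has a center of codimension $1$ on $Y=Y(\Sigma)$.

A point $y\in Y$ is the center of a valuation, so it maps to some $V_{w_i}$. Then $I_y\subset I_{w_i}$. If $I_y\neq1$, then $w_i$ is nontrivial. Let $Q\subset I_y$ be a $p$-group and let $h\in I_y$. If $Q\neq 1$, then $p$ divides $|G|$, so $p=\Char k(w_i)$ by the definition of $V_{w_i}$. In any case $Q\subset P_{w_i}$, and $\langle Q,h\rangle$ lies in the inertia group of $w_{i,h}$.
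\end{proof}

\section{Curves and the tame topology}\label{sec:curves}
We need the following standard facts about the henselization $F$ of $k(t)$, where $k$ is algebraically closed of characteristic exponent $p$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The group $G_F$ is an extension of a procyclic group of order prime to $p$ by a pro-$p$ group $P_F$. The fixed field of $P_F$ is the maximal tamely ramified extension of $F$.
\item By Tsen's theorem $G_F$ has cohomological dimension $\leq1$. So continuous homomorphisms from $G_F$ lift along surjections of finite groups (\cite[I.5.9, II.3]{Serre}).
\item If $p>1$, the maximal pro-$p$ quotient of $G_F$ is free of infinite rank (\cite[II.2.2]{Serre}). So every finite $p$-group is a quotient of $G_F$.
\item By the implicit function theorem for henselian fields, the rational points of a smooth, geometrically irreducible $F$-variety are Zariski dense as soon as there is one.
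\end{enumerate}

To produce curves, we twist a variety with a smooth fixed point and apply (F4). This device is used by Reichstein and Vistoli \cite{RV} in the study of essential dimension.

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Put $H=\rho(G_F)$ and $L=k(Y)$. Fix a compactification $\overline X$ of $X$ and let $\overline Y$ be its normalization in $L$. The valuations on $L$ which are trivial on $k$ are those with center on $\overline X$. In particular, (c) implies (b).

Assume (b). By (F1), $H$ is generated by a $p$-group, which necessarily lies in $P_w$, and one element $h$. If $w$ is trivial, then $H=1$ and (c) is clear. Otherwise (c) follows from Theorem~\ref{thm:main} with $r=1$ and $h_1=h$.

Assume (a). Let $y\in Y$ be the image of the equivariant morphism $\Spec F^{\sep}\to Y$, and let $x$ be its image in $X$. Then $H$ fixes $y$, and $k(y)\subset F^{\sep}$ is equivariant. The valuation on $F$ extends uniquely to $F^{\sep}$, with residue field $k$. Its restriction $v$ to $k(y)$ is thus $H$-invariant with residue field $k$. A regular system of parameters of $\cO_{X,x}$ is also one of $\cO_{Y,y}$, and its members are $H$-invariant. The lexicographic valuation on $L$ which it defines is $H$-invariant with residue field $k(y)$. Composing it with $v$, we get an $H$-invariant valuation $w$ on $L$ with residue field $k$. Hence $H\subset I_w$, which is (b).

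It remains to show that (b) implies (a). Apply Theorem~\ref{thm:dJ} to $\overline Y$ to obtain $Z\to\overline Y$, with $Z$ smooth over $k$. Extend $w$ to a valuation $\tilde w$ on $k(Z)$, with center $z$. By Lemma~\ref{lem:restriction} and (F2), $\rho$ lifts to a continuous homomorphism $\tilde\rho:G_F\to I_{\tilde w}$. The group $I_{\tilde w}$ acts trivially on $k(z)$, so it fixes any closed point $z_0$ in the closure of $z$. Intersecting the translates of an affine neighborhood of $z_0$, we find an $I_{\tilde w}$-stable affine neighborhood $\Spec R$.

Let $g\in G_F$ act on $R\otimes_kF^{\sep}$ by $\tilde\rho(g)\otimes g$. By Galois descent, the invariants are the coordinate ring of a smooth, geometrically irreducible $F$-variety $Z_\rho$. Its $F$-points are the $\tilde\rho$-equivariant $k$-morphisms $\Spec F^{\sep}\to\Spec R$. The constant morphism with value $z_0$ is one of them. The preimage of $Y$ in $\Spec R$ is stable, open and dense, so it descends to a dense open subset of $Z_\rho$. By (F4) this subset has an $F$-point. Composing with $Z\to\overline Y$ gives a $\rho$-equivariant morphism $\Spec F^{\sep}\to Y$.
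\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:site}]
Fix $x\in X$. Choose a finite Galois extension $L/k(x)$, with group $G$, which splits the fiber $U_x$, and let $\Omega$ be the finite $G$-set $U_x(L)$. Let $v$ be a valuation on $k(x)$ and $w$ an extension to $L$. An element $\omega\in\Omega$ with stabilizer $G_\omega$ defines a point $u\in U_x$ and an embedding $k(u)\subset L$, hence an extension of $v$ to $k(u)$. Every lift of $v$ arises in this way. The corresponding extension of strict henselizations has degree $[I_w:I_w\cap G_\omega]$, and the lift is tame if and only if this degree is prime to the characteristic exponent of $k(w)$. Therefore
\begin{equation}\label{eq:lift}
v\text{ has a tame lift}\iff P_w\text{ has a fixed point on }\Omega.
\end{equation}

(a) The condition is clearly necessary. Conversely, surjectivity takes care of the trivial valuation. Let $v$ be nontrivial, with $\cO_v$ containing the image of $\Lambda$. Choose an integral projective $\Lambda$-scheme with function field $k(x)$; then $v$ has a center on it. Theorem~\ref{thm:main} gives a divisorial valuation $w'$ on $L$ with $P_{w'}=P_w$. Its restriction to $k(x)$ is divisorial, so it has a tame lift. By \eqref{eq:lift}, so does $v$.

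(b) Assume that $U\to X$ is a covering for the tame topology, and let $\varphi:\Spec F\to X$ have image $x$. Extend $k(x)\subset F$ to an embedding $L\subset F^{\sep}$, and let $w$ be the induced valuation on $L$. Since $k(w)=k$, the homomorphism $G_F\to G$ has image in $I_w$, and it maps $P_F$ into $P_w$. By \eqref{eq:lift}, $P_F$ fixes an element of $\Omega$. This is the required lift of $\varphi$.

Conversely, assume that all such $\varphi$ lift. Constant morphisms show that the image of $U$ contains all closed points. As the image is open, $U\to X$ is surjective. Let $x$ be a non-closed point, let $v$ be a valuation on $k(x)$ which is trivial on $k$, and let $L$ and $w$ be as above. Choose a smooth dense open subscheme $X_0$ of the reduced closure of $x$, over which both $U$ and the normalization $Y$ of $X_0$ in $L$ are finite \'etale. Then $\Omega=\Hom_X(Y,U)$.

By (F3) there is a surjection $\rho:G_F\to P_w$, and by (F1) it satisfies $\rho(P_F)=P_w$. Theorem~\ref{thm:curves} provides a $\rho$-equivariant morphism $\Spec F^{\sep}\to Y$. It descends to a morphism $\varphi:\Spec F\to X_0$. It also identifies the lifts of $\varphi$ to $U$ over $F^{\sep}$ with $\Omega$, on which $G_F$ acts through $\rho$. By assumption $P_F$ fixes one of these lifts. Thus $P_w$ has a fixed point on $\Omega$, and $v$ has a tame lift by \eqref{eq:lift}.
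\end{proof}

\end{document}
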